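\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\title{Minimal winnable graphs for $3$-connected targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ is minimal winnable for a graph $H$ if Maker wins the $(1:b)$ Maker-Breaker $H$-game on $G$ but on no proper subgraph of $G$. Allin, Barkey and Clemens proved that, for connected $H$, the smallest minimum degree of such a graph lies between $(b+1)(\delta(H)-1)+1$ and $b\Delta(H)(\ln \Delta(H)+2)$.

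We show that the lower bound is the exact value for every $3$-connected graph $H$ and every bias $b\geq 1$, no matter who starts the game. In particular, this solves their problem on cliques. For the same graphs $H$ and all $b$, we also show that the smallest vertex-connectivity of a minimal winnable graph is $2$ and that the maximum degree is unbounded. Our main tool is a simulation of arbitrary Maker-Breaker games by $H$-games.
\end{abstract}

\maketitle

\section{Introduction}

A $(1:b)$ \emph{Maker-Breaker game} is given by a finite board and a family of winning sets. In each round Maker claims one free element of the board, and then Breaker claims at most $b$ free elements. Maker wins if she ever owns a whole winning set, and Breaker wins otherwise; see~\cite{CE,HKSS} for background. In the \emph{$H$-game} on a graph $G$, the board is $E(G)$ and the winning sets are the edge sets of the copies of $H$ in $G$. This paper is about the graphs $G$ on which Maker only just wins.

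\subsection{Some background on minimal Ramsey graphs}

The corresponding question in Ramsey theory goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}. Consider the graphs that are minimal with the property that every $2$-colouring of their edges has a monochromatic copy of $H$, and let $s_2(H)$ be the smallest minimum degree among them. One always has $s_2(H)\geq 2\delta(H)-1$, see~\cite{FL}. Equality holds for many bipartite graphs~\cite{SZZ}, including all $3$-connected ones~\cite{Gr}. It fails badly for cliques, where $s_2(K_t)=(t-1)^2$ by~\cite{BEL}. The standard tools in this area are the signal senders introduced in~\cite{BEL}, which Burr, Ne\v{s}et\v{r}il and R\"odl~\cite{BNR} constructed for all $3$-connected graphs.

\subsection{Minimal winnable graphs}

Allin, Barkey and Clemens~\cite{ABC} recently transferred these questions to games. Call $G$ \emph{winnable} for $H$ with bias $b$ if Maker, moving first, wins the $(1:b)$ $H$-game on $G$. Let $\cM^b_{MB}(H)$ be the set of winnable graphs without a winnable proper subgraph, and put
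$$
s^b_{MB}(H):=\min\{\delta(G):~G\in\cM^b_{MB}(H)\}.
$$
The parameter $s^b_{BM}(H)$ is defined in the same way with Breaker moving first. Their general bounds are as follows.

\begin{thm}[Theorem 1.7 in~\cite{ABC}]\label{thm:ABC}
For every connected graph $H$ and every $b\in\mathbb{N}$,
$$
(b+1)(\delta(H)-1)+1\leq s^b_{BM}(H)\leq s^b_{MB}(H)\leq b\Delta(H)(\ln\Delta(H)+2).
$$
For $b=1$ the last bound can be replaced by $2\Delta(H)-1$.
\end{thm}

They also showed that $\Delta(H)$ may be replaced by the largest degree within one class of an optimal vertex colouring. For $b\geq2$ they found exact values for trees, cycles and even wheels, and they asked for the value for cliques. Minimal winnable graphs for the unbiased triangle game also appear in the work of Brinkmann and Srivastav~\cite{BS}.

Our main result closes the gap in Theorem~\ref{thm:ABC} for all $3$-connected graphs, and hence for almost all graphs. The logarithm disappears, and the maximum degree plays no role.

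\begin{thm}\label{thm:main}
For every $3$-connected graph $H$ and every $b\in\mathbb{N}$,
$$
s^b_{MB}(H)=s^b_{BM}(H)=(b+1)(\delta(H)-1)+1 .
$$
\end{thm}

So, unlike in Ramsey theory, the obvious lower bound is attained even by cliques.

\begin{cor}\label{cor:cliques}
For all $b\geq 1$ and $t\geq 4$ we have $s^b_{MB}(K_t)=s^b_{BM}(K_t)=(b+1)(t-2)+1$.
\end{cor}

As the cases $t\leq 3$ are covered by~\cite{ABC}, this solves Problem~6.4 of that paper. Theorem~\ref{thm:main} also shows that for $3$-connected graphs the first player does not matter, as asked in Problem~6.2 there. Some assumption on $H$ is needed, since the formula fails for large cliques with a pendant edge; see Section~\ref{sec:concluding}. For graphs that are not $3$-connected we do not improve Theorem~\ref{thm:ABC}.

Our second result answers Problems~6.5 and~6.6 of~\cite{ABC} for all cliques on at least four vertices.

\begin{thm}\label{thm:connectivity}
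Let $H$ be $3$-connected and $b\in\mathbb{N}$. Every graph in $\cM^b_{MB}(H)$ is $2$-connected, and $\cM^b_{MB}(H)$ contains graphs of vertex-connectivity $2$ with arbitrarily large maximum degree.
\end{thm}

As in~\cite{ABC,BEL}, we bound the minimum degree by constructing a winnable graph $G$ with a vertex $w$ of small degree such that $G-w$ is not winnable. In~\cite{ABC}, Maker builds her graph on the neighbours of $w$ before she plays at $w$. She then has to reach prescribed groups of neighbours, and this Box game costs a logarithmic factor. We let her take any neighbours that are still available, and supply the remaining edges of $H$ through forcing moves. To arrange this, we show that an arbitrary family of extra winning sets can be simulated inside an $H$-game.

The way in which we glue gadgets is borrowed from signal senders~\cite{BEL,BNR}. Chains of forcing moves are a standard device, see e.g.~\cite{GGS}. For two particular graphs $H$, hypergraph games were encoded as unbiased $H$-games by Duch\^ene et al.~\cite{Du}.

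\medskip

\textbf{Organization of the paper.} Section~\ref{sec:prelim} introduces two basic gadgets, which already give Theorem~\ref{thm:connectivity} in Section~\ref{sec:connectivity}. Section~\ref{sec:simulation} contains the simulation, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:degrees}. Open problems follow in Section~\ref{sec:concluding}.

\section{Preliminaries and Notation}\label{sec:prelim}

From now on Maker is the first player. We fix a bias $b$ and a $3$-connected graph $H$, and we write $h:=v(H)$ and $k:=\delta(H)\geq3$. Vertices with the same neighbourhood are \emph{twins}. Among the vertices of degree $k$ we fix a vertex $v$ with the largest number of twins. Let $V^\ast$ consist of $v$ and its twins, and let $N(v)=\{v_1,\dots,v_k\}$.

When a strategy tells Breaker to claim an element that is no longer free, he skips it. A \emph{threat} is a free element that would complete a winning set for Maker. If her move creates $b$ threats, Breaker must claim exactly these. If it creates more, she wins.

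Besides Theorem~\ref{thm:ABC} we use two results from~\cite{ABC}.

\begin{thm}[from Theorems 1.6 and 5.1 in~\cite{ABC}]\label{thm:quoted}
The set $\cM^b_{MB}(H)$ is non-empty. If some class of a proper $\chi(H)$-colouring of $H$ contains only vertices of degree at most $m$, then $s^1_{MB}(H)\leq 2m-1$.
\end{thm}

We \emph{glue} two disjoint graphs along an edge by identifying an edge of one with an edge of the other. Since $H$ is $3$-connected, every copy of $H$ in the resulting graph lies in one of the two parts.

\begin{lemma}\label{lem:gift}
There is a graph $\Gamma$ with an edge $e$ such that Breaker wins the $H$-game on $\Gamma$, but Maker wins if she starts with $e$ and Breaker's reply contains fewer than $b$ edges of $\Gamma$.
\end{lemma}

\begin{proof}
Take $G\in\cM^b_{MB}(H)$, a winning first move $e$ on $G$, and an edge $f\neq e$. Breaker wins on $\Gamma:=G-f$ by minimality. If his reply to $e$ contains fewer than $b$ edges of $\Gamma$, Maker imagines that it also contains $f$ and follows her strategy for $G$.
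\end{proof}

\begin{definition}
A \emph{relay} is obtained from $H$ by replacing $v$ with $b$ vertices $v^1,\dots,v^b$, each with neighbourhood $N(v)$. The $b$ edges $v^iv_1$ are its \emph{alarms}. One, two or three edges of $H-v$ are designated as \emph{ports}. All other edges are \emph{plain}.
\end{definition}

Note that $H-v$ is $2$-connected, so it has at least three edges, and two of them are adjacent. The plain edges, the ports and any one alarm contain a copy of $H$. Conversely, the following holds.

\begin{lemma}\label{lem:relay}
If Maker owns at most one alarm of a relay and has a copy of $H$ in it, then she owns an alarm and all ports.
\end{lemma}

\begin{proof}
A vertex $v^i$ whose alarm is not hers has degree less than $k$ in her graph. After deleting these vertices, we are left with a subgraph of $H$, which must be all of $H$.
\end{proof}

In all our constructions, the last step is to glue a separate copy of $\Gamma$, along its edge $e$, onto every plain edge. By Lemma~\ref{lem:gift}, Maker can then begin by claiming the plain edges one after another. Unless Breaker loses, all his replies lie in the corresponding copies of $\Gamma$. On the other hand, Breaker can answer every move in a copy of $\Gamma$ by his winning strategy there. We may therefore ignore these copies and \emph{regard all plain edges as Maker's from the start}.

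\section{Connectivity and maximum degree}\label{sec:connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:connectivity}]
Every copy of $H$ in a graph lies in one block. If Breaker wins on every block, he wins on the whole graph by always replying in the block in which Maker has played. So minimal winnable graphs are $2$-connected.

Let $n\geq3$. Take relays $R_0,\dots,R_n$, where $R_0$ and $R_n$ have one port and the others have two adjacent ports. Glue them in a row so that $R_{i-1}$ and $R_i$ share the port $c_i=aa_i$, with the same vertex $a$ for all $i\in[n]$. Let $G$ be the resulting graph, with the copies of $\Gamma$ added. Maker wins on $G$ by claiming $c_1,\dots,c_n$ in this order. Each $c_i$ turns the alarms of $R_{i-1}$ into threats, and $c_n$ does the same for those of $R_n$.

On $G-c_i$, Breaker forms disjoint groups of at most $b+1$ edges. For $j<i$ he groups $c_j$ with the alarms of $R_{j-1}$, and for $j>i$ he groups $c_j$ with the alarms of $R_j$. The alarms of $R_{i-1}$ and those of $R_i$ form two more groups. Whenever Maker plays in a group, he claims the rest of it. By Lemma~\ref{lem:relay} he wins.

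Hence a minimal winnable subgraph of $G$ contains all of $c_1,\dots,c_n$. In it, $a$ has degree at least $n$, and $\{a,a_2\}$ separates $a_1$ from $a_3$.
\end{proof}

\section{Simulating arbitrary games}\label{sec:simulation}

Let $B$ be a graph and let $\cF$ be a family of non-empty subsets of $E(B)$. The \emph{game $(B,\cF)$} is the $(1:b)$ game on $E(B)$ whose winning sets are the members of $\cF$ together with the copies of $H$ in $B$.

We call the case that $b=1$ and $V(H)=N(v)\cup V^\ast$ \emph{exceptional}. It will be covered by Theorem~\ref{thm:quoted}.

\begin{lemma}\label{lem:simulation}
Suppose that we are not in the exceptional case. Let $w\in V(B)$, and let all members of $\cF$ lie in $E(B-w)$. If Maker wins $(B,\cF)$ and Breaker wins $(B-w,\cF)$, then $s^b_{MB}(H)\leq d_B(w)$.
\end{lemma}

For every pair $(B,\cF)$ we construct a graph $G(B,\cF)$ on which the $H$-game has the same winner as $(B,\cF)$. It meets $B$ only in the ends of edges from $\bigcup\cF$, in the sense that no other vertex of $B$ receives new edges.

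\subsection{Construction}

Put $\ell:=2h+4$. A \emph{wire} consists of $\ell$ relays with two adjacent ports each. They are glued in a row so that their ports form a path with edges $c_0,\dots,c_\ell$, where the $i$-th relay has the ports $c_{i-1}$ and $c_i$. We call these edges \emph{links}. To \emph{join} two ports means to identify them with the links $c_0$ and $c_\ell$ of a new wire.

For $b=1$ we need one more gadget. A \emph{junction} is obtained from $H$ by replacing $v$ with three vertices $v^1,v^2,v^3$, each with neighbourhood $N(v)$. Its \emph{alarms} are the edges $v^iv_1$. Its ports are the three \emph{outputs} $v^iv_2$ and up to four \emph{inputs}, which are edges of $H-V^\ast$. All other edges are plain.

Outside the exceptional case there are enough edges for the inputs. Indeed, a vertex $x\notin N(v)\cup V^\ast$ has a neighbour $x'\notin N(v)$, as it is not a twin of $v$. The vertices $x$ and $x'$ are incident with at least $2k-1\geq5$ edges, and all of these avoid $V^\ast$.

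\begin{clm}\label{clm:junction}
Every copy of $H$ in a junction contains all inputs and, for some $i$, both $v^iv_1$ and $v^iv_2$.
\end{clm}

\begin{proof}
Consider the $|V^\ast|+2$ vertices $v^1,v^2,v^3$ and $V^\ast\setminus\{v\}$. Those that lie in the copy are twins of degree $k$ in it. By the choice of $v$ there are at most $|V^\ast|$ of them, and counting vertices shows that there are exactly $|V^\ast|$. So the copy contains some $v^i$ with all its edges. Counting edges shows that it contains all of $H-V^\ast$.
\end{proof}

For $X=\{x_1,\dots,x_m\}\in\cF$, a \emph{chain} for $X$ is defined as follows.
\begin{itemize}
\item If $b\geq2$, take relays $Q_0,\dots,Q_{m+1}$, where $Q_0$ and $Q_{m+1}$ have one port and the others have three. For $j\in[m]$, glue one port of $Q_j$ onto $x_j$. Use the remaining ports to join $Q_j$ to $Q_{j+1}$ by a wire, for $0\leq j\leq m$.
\item If $b=1$, take junctions $Q_1,\dots,Q_m$, where $Q_1$ has one input and the others have four. Also take a relay $Q_{m+1}$ with three ports, which we call its inputs. For $j\in[m]$, glue one input of $Q_j$ onto $x_j$. Then join the three outputs of $Q_j$ to the three unused inputs of $Q_{j+1}$ by three wires.
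\end{itemize}
The graph $G(B,\cF)$ consists of $B$, two chains for every $X\in\cF$, and the copies of $\Gamma$ on the plain edges.

\begin{clm}\label{clm:copies}
Every copy $H^\ast$ of $H$ in $G(B,\cF)$ lies in $B$, in a relay, in a junction or in a copy of $\Gamma$.
\end{clm}

\begin{proof}
The copies of $\Gamma$ are glued along edges, so we may disregard them. Call a vertex of a wire \emph{interior} if it is not an end of $c_0$ or $c_\ell$. Suppose that $H^\ast$ contains an interior vertex of some wire. Let $C$ be a component of the subgraph of $H^\ast$ induced by the interior vertices of this wire.

A path from $c_0$ to $c_\ell$ in the wire meets all $\ell+1$ links, and each vertex lies in at most two links. So such a path has more than $h+2$ vertices. Hence all neighbours of $C$ in $H^\ast$ lie in just one of $c_0$ and $c_\ell$. By $3$-connectivity, $H^\ast$ lies in the wire, and thus in one of its relays.

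If $H^\ast$ contains no interior vertex, it lies in the union of $B$ and the graphs $Q_j$. Each $Q_j$ is glued to $B$ along an edge or is disjoint from the rest, and the claim follows.
\end{proof}

\subsection{Maker's strategy}

Suppose that Maker wins $(B,\cF)$. On $G(B,\cF)$ she follows her winning strategy in an imagined play of $(B,\cF)$, to which she copies Breaker's moves in $B$. Whenever he claims an edge outside $B$ in a chain for $X$, she imagines that he has claimed an element of $X$ that is free in the imagined play, if there is one.

At some point her strategy calls for an edge $x$ that completes a winning set. If this is a copy of $H$, she wins. Otherwise it is a set $X\in\cF$. Since $x$ has always been free in the imagined play, Breaker has touched neither chain for $X$.

Let $b\geq2$ and $x=x_j$. Maker postpones $x$. In both chains she claims the links one by one, first from $Q_0$ up to $Q_j$ and then from $Q_{m+1}$ down to $Q_j$. Each link completes the ports of a relay, so Breaker must claim the alarms of that relay. Finally she claims $x$, which creates $2b$ threats.

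Let $b=1$. Maker claims $x$, and Breaker's reply leaves one chain for $X$ untouched. In this chain, for $j=1,\dots,m$, she claims the links of the three wires leaving $Q_j$, each time starting at the output. Every link turns an alarm into a threat. The very last link also completes the inputs of $Q_{m+1}$, and so it creates two threats.

\subsection{Breaker's strategy}

Suppose that Breaker wins $(B,\cF)$. He answers every move in $B$ by his winning strategy for that game. Below he sometimes claims additional edges of $B$, and he ignores these when applying the strategy. Thus Maker never owns a member of $\cF$ or a copy of $H$ in $B$. By Claim~\ref{clm:copies}, it remains to protect the relays and junctions of each chain. Fix a chain for $X$.

\smallskip

\textbf{Case $b\geq2$.} The chain is a row of relays $R_0,\dots,R_n$, where $R_{i-1}$ and $R_i$ share a link $c_i$. Call a relay \emph{full} if Maker owns all its ports, and \emph{blocked} if Breaker owns one of them. Breaker plays as follows.
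\begin{itemize}
\item If Maker claims an alarm, he claims the other $b-1$ alarms of this relay and blocks it, unless it is blocked already.
\item If she claims a link that fills a relay, he claims the alarms of that relay.
\item If she claims a link that fills no relay, he makes sure that both relays containing it are blocked. This takes at most $2\leq b$ moves.
\end{itemize}
Suppose that no link fills two relays at once and that no edge of $B$ fills a relay. Then these rules can be followed, Maker owns at most one alarm in each relay, and she owns none in a full relay. So Breaker succeeds by Lemma~\ref{lem:relay}.

Assume that neither event has occurred so far. If Maker owns $c_i$ while $R_i$ is neither full nor blocked, then $c_i$ must have filled $R_{i-1}$. Just before that move, $R_{i-1}$ was neither full nor blocked, and she owned $c_{i-1}$ if $i\geq2$. By induction, all of $R_0,\dots,R_{i-1}$ are full. The symmetric statement holds in the other direction. Consequently, if one of the two events occurs, then all relays of the chain are full afterwards. So Maker owns $X$, which is impossible.

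\smallskip

\textbf{Case $b=1$.} Let \emph{layer $j$} consist of the alarms of $Q_j$ and the links and alarms of the three wires leaving $Q_j$. The layers are disjoint. In a wire, let $r_i$ be the alarm of the $i$-th relay. Breaker has to stop Maker from owning a triple $\{c_{i-1},c_i,r_i\}$.

For any link or alarm $z$ of the wire, these triples contain disjoint pairs that avoid $z$. To see this, use $\{c_{i-1},r_i\}$ for the triples before $z$ and $\{c_i,r_i\}$ for those after $z$. If $z=r_i$, use $\{c_{i-1},c_i\}$ for the $i$-th triple.

When Maker first plays in layer $j$, Breaker chooses a pairing strategy for this layer.
\begin{itemize}
\item[(1)] Suppose that she owns all inputs of $Q_j$. He pairs each output $v^iv_2$ with the alarm $v^iv_1$, and in each wire he pairs $c_i$ with $r_i$ for $i\in[\ell]$. He applies this pairing at once.
\item[(2)] Otherwise he uses his current move to ensure that he owns an input of $Q_j$. Two of the three wires do not contain her edge. In these he takes pairs that avoid $c_\ell$, and he pairs their two links $c_\ell$ with each other. In the third wire he takes pairs that avoid her edge.
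\end{itemize}
In both cases Maker gets no copy of $H$ in the wires, and by Claim~\ref{clm:junction} she gets none in $Q_j$. Moreover, she can get all inputs of $Q_{j+1}$ only in case~(1), and then she owns all inputs of $Q_j$. So a copy of $H$ in $Q_{m+1}$ would imply that she owns $X$, which is impossible.

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
We have shown that $G:=G(B,\cF)$ is winnable and that $G-w=G(B-w,\cF)$ is not. Hence a minimal winnable subgraph of $G$ contains $w$, and $d_G(w)=d_B(w)$.
\end{proof}

\section{Minimum degrees}\label{sec:degrees}

By Theorem~\ref{thm:ABC}, we have to show that
$$
s^b_{MB}(H)\leq D:=(b+1)(k-1)+1 .
$$
We first describe a general way to define $\cF$. It allows Maker to claim certain sets of edges by forcing moves, but only after Breaker has had the chance to claim certain other elements.

\subsection{Preparation}

Let $B_0$ be a graph whose edge set is partitioned into \emph{sectors}, some of which may be empty. All new elements introduced below are added to $B_0$ as isolated edges. Every sector receives two new elements, its \emph{keys}. Some pairs of sectors also receive a \emph{joint key}.

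An \emph{offer} $L$ belongs to a sector $Y$ and is specified by its \emph{price} $\pi(L)$. This is a set of edges of $B_0$, keys and joint keys which contains both keys and all joint keys of $Y$. The \emph{reward} of $L$ is $\rho(L):=Y\setminus\pi(L)$. An offer may have \emph{prerequisites}, which are other offers that have no prerequisites themselves.

Given a collection of offers, we add a set $A_y$ of $b$ new elements for every $y\in E(B_0)$. Every offer $L$ also receives the following \emph{private} elements:
\begin{itemize}
\item an element $z_L$ and a set $A_L$ of size $b$;
\item for every $y\in\pi(L)$, two elements $p_{L,y},q_{L,y}$, a set $A_{L,y}$ of size $b-1$ and a set $A'_{L,y}$ of size $b$.
\end{itemize}
Let $P_L$ consist of $z_L$, all $p_{L,y}$, and the sets $P_{L'}$ of all prerequisites $L'$ of $L$. The family $\cF$ contains the following sets for every offer $L$:
\begin{itemize}
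\item[(F1)] $\{p_{L,y},r\}$ for $r\in A_{L,y}$, and $\{p_{L,y},q_{L,y},r\}$ for $r\in A'_{L,y}\cup\{y\}$, where $y\in\pi(L)$;
\item[(F2)] $P_L\cup\{r\}$ for $r\in A_L$;
\item[(F3)] $P_L\cup\{y,r\}$ for $y\in\rho(L)$ and $r\in A_y$.
\end{itemize}
An offer $L$ is \emph{accepted} once Maker owns $P_L$. The elements \emph{attached} to a sector are its edges $y$, their sets $A_y$, its keys and joint keys, and the private elements of its offers. A joint key is attached to two sectors, and every other element to one.

\begin{lemma}\label{lem:maker}
Suppose that it is Maker's turn and that all prerequisites of an offer $L$ are accepted. Suppose also that $\pi(L)$ and all elements attached to the sector of $L$ are free. Then Maker can either win or \emph{execute} $L$. The latter means that she claims $P_L\cup\rho(L)$ and has the move again, while Breaker claims only elements of $\pi(L)$ and elements attached to this sector.
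\end{lemma}

\begin{proof}
She first claims the elements $p_{L,y}$ one by one. Each time, Breaker must claim the $b-1$ threats in $A_{L,y}$. He must also claim an element of $\{q_{L,y},y\}\cup A'_{L,y}$, since otherwise $q_{L,y}$ creates $b+1$ threats. She then claims $z_L$, which forces him to claim $A_L$. Finally she claims each $y\in\rho(L)$, which forces him to claim $A_y$.
\end{proof}

Call an edge of $B_0$ \emph{wild} if Maker claims it at a time when no offer of its sector is accepted.

\begin{lemma}\label{lem:breaker}
Breaker has a strategy in which his reply to a wild edge consists of $b$ \emph{spare} moves, with one possible exception per sector: after the first wild edge of a sector he may need one of the $b$ moves to \emph{close} that sector. However he uses the spare moves on edges of $B_0$, the following holds.
\begin{itemize}
\item[(a)] If $L$ is accepted, then every $y\in\pi(L)$ was claimed earlier, either by Maker or by Breaker in reply to $p_{L,y}$.
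\item[(b)] If $L$ is accepted, then its sector has no wild edge, Maker owns neither of its keys, and her edges in it lie in $\rho(L)$.
\item[(c)] Each sector has at most one accepted offer, and two sectors with a joint key do not both have one.
\item[(d)] If a wild edge makes him spend a move on closing a sector $Y$, then no offer of another sector whose price contains both keys of $Y$ is ever accepted.
\item[(e)] Maker never owns a member of $\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $L$ \emph{void} if Breaker owns an element of $P_L$, or if he owns some $y\in\pi(L)$ while Maker does not own $p_{L,y}$. A sector is \emph{closed} if all its offers are void. Breaker answers Maker's moves as follows.
\begin{itemize}
\item[(1)] He answers $p_{L,y}$ with $A_{L,y}$ and one more element. This element is $y$ if $y$ is free, $q_{L,y}$ if $y$ is Maker's, and $z_L$ if $y$ is his.
\item[(2)] He answers an element of $\{q_{L,y}\}\cup A_{L,y}\cup A'_{L,y}$ with $p_{L,y}$ if this is free. Otherwise he answers $q_{L,y}$ with $A'_{L,y}$, and an element of $A'_{L,y}$ with $q_{L,y}$.
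\item[(3)] He answers $z_L$ with $A_L$ if $L$ is now accepted, and otherwise with a free element of $P_L$, if there is one.
\item[(4)] He answers an element of $A_L$ with $z_L$, and an element of $A_y$ with $y$.
\item[(5)] He answers a non-wild edge $y$ of $B_0$ with $A_y$.
\item[(6)] After a wild edge or a key, he closes its sector unless it is closed already. After a joint key he does the same for one of its two sectors.
\end{itemize}

By~(3), if Maker owns $z_L$ and $L$ is not accepted, then Breaker owns an element of $P_L$. So $L$ can become accepted only through the move $z_L$. Together with~(1), this shows that a void offer stays void and is never accepted. Also by~(1), an element $y\in\pi(L)$ is not free once $p_{L,y}$ has been claimed by Maker and answered. Hence, if Breaker claims $y$ on any other occasion, $L$ becomes void. This proves~(a).

Next we check that closing a sector $Y$ in~(6) takes just one move. No offer of $Y$ is accepted at that time; for keys and joint keys this follows from~(a). As $Y$ was not closed before, Maker owns no key of $Y$, except possibly the one she has just claimed. If a key is free, Breaker claims it, and all offers of $Y$ become void. Otherwise he owns a key $\gamma$. Then the only offer of $Y$ that is not void is an offer $L$ for which he claimed $\gamma$ in reply to $p_{L,\gamma}$. He claims $z_L$, which is free because $L$ is neither void nor accepted.

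In the situation of~(d), he therefore owns a key of $Y$ that he claimed either as the closing move or on account of an offer of $Y$. So (d) follows from~(a). Part~(b) follows from~(a) and~(6). Two accepted offers as in~(c) would have a common key or joint key in their prices. By~(a), Maker claimed it before either offer was accepted, and then~(6) made one of them void. This proves~(c).

It remains to prove~(e). When Maker claims $p_{L,y}$, she owns no element of $\{q_{L,y}\}\cup A_{L,y}\cup A'_{L,y}$, by~(2). Hence (1) and~(2) block the sets in (F1). When $L$ becomes accepted, she owns no element of $A_L$, by~(4), so (3) blocks the sets in (F2). Finally, suppose that $L$ is accepted and she owns $y\in\rho(L)$. Then $y$ is not wild by~(b), and (4) and~(5) give all of $A_y$ to Breaker. This blocks the sets in (F3).
\end{proof}

In both cases below, $B$ consists of a graph $B_0$, the isolated edges introduced above, and a vertex $w$ of degree $D$. To apply Lemma~\ref{lem:simulation}, we show that Maker wins $(B,\cF)$. We also show that in $(B-w,\cF)$ Breaker can use his spare moves to prevent a copy of $H$ in $B_0$.

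\subsection{The biased game}

Let $b\geq2$. Put $U:=V(H)\setminus(N(v)\cup\{v\})$, and let $d\geq k$ be the degeneracy of $H$, that is, the largest minimum degree of a subgraph of $H$.

\begin{clm}\label{clm:order}
The set $U$ can be ordered so that each of its vertices has at most $2d-1$ neighbours among $N(v)$ and the earlier vertices of $U$.
\end{clm}

\begin{proof}
Otherwise there is a non-empty set $Z\subseteq U$ in which every vertex has at least $2d$ neighbours in $Z\cup N(v)$. As $k\leq d$, we have $|Z|>d$. A $d$-degenerate graph on $n\geq d$ vertices has at most $dn-\binom{d+1}{2}$ edges. Therefore
$$
2d|Z|\leq e(H[Z])+e(H[Z\cup N(v)])\leq 2d|Z|+dk-d(d+1)<2d|Z|,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $b\geq2$]
\textbf{Construction.} Put $\beta:=b(k-1)$. Start with the complete graph on $[D]$ and delete the edge between $D-1$ and $D$. For $x\in[D]$, the edges from $x$ to smaller vertices form a sector $Y_x$. Note that $|Y_x|\leq D-2$. For every $I\subseteq Y_x$ with $|I|\leq k-1$ there is an offer with reward $I$. Its price consists of $Y_x\setminus I$ and the keys of $Y_x$.

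For every set $T=\{t_1<\dots<t_k\}\subseteq[D]$ with $t_{k-1}\leq D-2$, add $2\beta+1$ \emph{modules}. Each module is a new copy of $U$ together with copies of all edges of $H$ that meet $U$, where $t_j$ plays the role of $v_j$. The edges of a module form a sector, and any two modules have a joint key.

A module $M$ on $T$ has one offer for every set $K$ of at most $\beta$ edges of the other modules. Its price consists of the keys and joint keys of $M$ and all edges of the other modules outside $K$. So its reward is the whole edge set of $M$. Its prerequisites are, for $j\in[k]$, the offer of $Y_{t_j}$ with reward $\{t_it_j:~i<j\}$.

This defines $B_0$ and $\cF$. Finally, join $w$ to all vertices of $[D]$.

\smallskip

\textbf{Maker's strategy.} Maker chooses vertices $t_1,\dots,t_k$ in $k$ stages. Call $x\in[D]$ \emph{spoilt} if Breaker's reply to one of her edges at $w$ contains $wx$ or an element attached to $Y_x$. In stage $j$, let $t_j$ be the smallest vertex that is neither spoilt nor already chosen. Then $t_j>t_{j-1}$ for $j\geq 2$, and
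$$
t_j\leq(b+1)(j-1)+1 .
$$
In particular $t_k\leq D$ and $t_{k-1}\leq D-2$. Using Lemma~\ref{lem:maker}, she executes the offer of $Y_{t_j}$ with reward $\{t_it_j:~i<j\}$. All of Breaker's forced replies are attached to $Y_{t_j}$. If $j<k$, she ends the stage by claiming $wt_j$.

In stage $k$, Breaker has made at most $\beta$ unforced claims, and each of them is attached to at most two modules. So some module $M$ on $T=\{t_1,\dots,t_k\}$ has only free attached elements. Let $K$ be the set of Breaker's edges in modules. Maker executes the corresponding offer of $M$. She then claims $wt_k$, which completes a copy of $H$.

\smallskip

\textbf{Breaker's strategy.} We split the sectors into \emph{boxes}. Each $Y_x$ is a box. Each module is ordered as in Claim~\ref{clm:order}, and the box of one of its vertices consists of the edges from that vertex to $[D]$ and to earlier vertices of the module.

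After a wild edge, Breaker uses his spare moves on free edges of the same sector. He prefers edges of the same box and, within the box of a module vertex, edges that go to $[D]$.

Suppose that a box of size $m$ has $g\geq1$ wild edges. Each of the first $g-1$ was answered by $b$ edges of the box, except that one of them may have been answered by only $b-1$. Hence $m\geq g+(g-1)b-1=(b+1)(g-1)$. We have
$$
D-2<(b+1)(k-1)\qquad\text{and}\qquad 2d-1<3(d-1)\leq(b+1)(d-1).
$$
So each $Y_x$ has at most $k-1$ wild edges, and each box in a module has at most $d-1$. By Lemma~\ref{lem:breaker}(b), Maker owns at most $k-1$ edges of $Y_x$ whether or not one of its offers is accepted.

If no offer of a module is accepted, Maker's graph in $B_0$ is therefore $(d-1)$-degenerate, and it does not contain $H$.

Now suppose that an offer $L$ of a module $M$ on $T$ is accepted, and let $K$ be its set. By Lemma~\ref{lem:breaker}(c), all of Maker's edges in other modules are wild. Assume that she has a copy $H^\ast$ of $H$ in $B_0$.

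We first show that $H^\ast$ has no vertex in another module $M'$. If it has exactly one, then Maker owns $k$ edges from this vertex to $[D]$, and there are no further such edges. But Breaker answered the first of them by claiming another, since he had at least $b-1\geq1$ spare moves. If $H^\ast$ has at least two vertices in $M'$, then Maker owns at least $2k-1$ edges of $M'$. Breaker answered the first $2k-2$ of them by spare moves on at least $(2k-2)b-1>\beta$ edges of $M'$. By Lemma~\ref{lem:breaker}(a) all these edges lie in $K$, which contradicts $|K|\leq\beta$.

The set $T$ and the module $M$ have only $h-1$ vertices together. So $H^\ast$ contains a vertex of $[D]\setminus T$, and we let $x$ be the largest one. It has no neighbour in $M$. The prerequisites of $L$ are accepted, so by Lemma~\ref{lem:breaker}(b) Maker has no edge from $x$ to a larger vertex of $T$. Thus all edges of $H^\ast$ at $x$ lie in $Y_x$. There are at most $k-1$ of them, contradicting $\delta(H)=k$.

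By Lemma~\ref{lem:breaker}(e), Breaker wins $(B-w,\cF)$, and Lemma~\ref{lem:simulation} finishes the proof.
\end{proof}

\subsection{The unbiased game}

For $b=1$ the degeneracy argument above is too weak. However, each neighbour of $w$ can now be given a fixed role, and we count edges instead.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $b=1$]
In the exceptional case, $V^\ast$ is an independent set that is joined to all other vertices. It is therefore a class of a proper $\chi(H)$-colouring, and Theorem~\ref{thm:quoted} gives $s^1_{MB}(H)\leq 2k-1=D$. So we may assume that Lemma~\ref{lem:simulation} applies.

\smallskip

\textbf{Construction.} Obtain $B_0$ from $H-v$ by replacing $v_i$, for each $i\in[k-1]$, with two non-adjacent twins $v_i^0$ and $v_i^1$. Let $\Lambda_i$ be their neighbourhood in $B_0$, without the vertices $v_j^0,v_j^1$ with $j<i$. For $c\in\{0,1\}$, the edges from $v_i^c$ to $\Lambda_i$ form a sector $Y_i^c$. The remaining edges form a sector $Y_0$. There are no joint keys and no prerequisites.

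The sector $Y_0$ has one offer, whose price consists of its keys. Let $\bar Y_i^c$ denote $Y_i^c$ together with its two keys. For every $s\in\bar Y_i^{1-c}$, the sector $Y_i^c$ has an offer whose price consists of the keys of $Y_i^c$ and of $\bar Y_i^{1-c}\setminus\{s\}$. Finally, join $w$ to $v_k$ and to all vertices $v_i^c$, so that it has degree $2k-1$.

\smallskip

\textbf{Maker's strategy.} Maker executes the offer of $Y_0$ and claims $wv_k$. She then deals with the indices $i\in[k-1]$ one at a time, in an order that depends on Breaker.

Let $y$ be Breaker's reply to her latest edge at $w$. Suppose that, for some index $i$ not yet dealt with, $y$ is the edge $wv_i^{1-c}$ or is attached to $Y_i^{1-c}$. Then she chooses this pair $(i,c)$. Otherwise she chooses any remaining index $i$ and any $c$. She executes an offer of $Y_i^c$ whose price avoids $y$, and then she claims $wv_i^c$.

Breaker's forced replies are attached to $Y_i^0$ or $Y_i^1$. So all elements belonging to the remaining indices stay free, and she can continue. In the end, $w$, the chosen twins and the undoubled vertices span a copy of $H$ in her graph.

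\smallskip

\textbf{Breaker's strategy.} Fix $i\in[k-1]$. For $u\in\Lambda_i$, call $\{v_i^0u,v_i^1u\}$ a \emph{couple}. A couple is \emph{exposed} if one of its edges is Maker's and the other is free. When Breaker has a spare move after a wild edge in $Y_i^0\cup Y_i^1$, he claims the other edge of its couple. If that edge is not free, he claims the free edge of an exposed couple of index $i$, if there is one.

\begin{clm}\label{clm:couples}
For each $i$, Maker owns both edges of at most one couple.
\end{clm}

\begin{proof}
First suppose that no offer of $Y_i^0$ or $Y_i^1$ is ever accepted, so that all her edges in these sectors are wild. A couple can remain exposed after Breaker's reply only if it contains the first wild edge of one of the two sectors. Consider the first time that she completes a couple. By then both first edges have been claimed, and one of them lies in this couple. If both do, no other couple is exposed. Otherwise Breaker has a spare move, and he deals with the only other couple that may be exposed. In either case she never completes another couple.

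Now suppose that an offer $L$ of $Y_i^c$ is accepted, and let $s$ be the element omitted from its price. The price contains a key of $Y_i^{1-c}$. If an offer of $Y_i^{1-c}$ were accepted too, this key would be Maker's by Lemma~\ref{lem:breaker}(a), contradicting part~(b). So all her edges in $Y_i^{1-c}$ are wild, and none of her edges in $Y_i^c$ is.

Let $y\in Y_i^{1-c}$ lie in a couple that she completes. When she claimed $y$, there were two possibilities.
\begin{itemize}
\item She already owned the other edge. Then $L$ was already accepted, and so $y=s$ by Lemma~\ref{lem:breaker}(a).
\item The other edge was free. Then Breaker had no spare move, because he had to close $Y_i^{1-c}$.
\end{itemize}
Each possibility occurs for at most one $y$. If the first occurs, then $\pi(L)$ contains both keys of $Y_i^{1-c}$, and Lemma~\ref{lem:breaker}(d) excludes the second.
\end{proof}

Assume that Maker has a copy $H^\ast$ of $H$ in $B_0$. Let $J$ be the set of indices $i$ for which $H^\ast$ contains both $v_i^0$ and $v_i^1$. Let $O$ be the set of vertices of $H-v$ that have no representative in $H^\ast$. Counting vertices gives $n:=|J|=|O|+1\geq1$. Put $H':=H-v-O$.

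The edges of $H^\ast$ in $Y_0$ are edges of $H'$ that avoid $v_1,\dots,v_{k-1}$. If $v_i\in O$, then $H^\ast$ has no edge in $Y_i^0\cup Y_i^1$. Otherwise, by Claim~\ref{clm:couples}, it has at most $|\Lambda_i\cap V(H^\ast)|$ edges there, plus one if $i\in J$. Moreover, $|\Lambda_i\cap V(H^\ast)|$ is at most the degree of $v_i$ in $H'-\{v_1,\dots,v_{i-1}\}$ plus the number of $j\in J$ with $j>i$. Summing over $i$ and using $J\subseteq[k-1]$, we obtain
$$
e(H^\ast)\leq e(H')+\sum_{j\in J}(j-1)+n= e(H')+\sum_{j\in J}j\leq e(H')+nk-\binom{n+1}{2}.
$$
On the other hand, the $n$ vertices of $O\cup\{v\}$ have degree at least $k$ in $H$, so
$$
e(H)\geq e(H')+nk-\binom{n}{2}>e(H^\ast),
$$
a contradiction. Hence Breaker wins $(B-w,\cF)$, and Lemma~\ref{lem:simulation} finishes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

\textbf{The connectivity assumption.} Let $K_t\cdot K_2$ be the clique $K_t$ with a pendant edge. By Theorem~6.7 in~\cite{ABC}, it has the same winnable graphs as $K_t$. Corollary~\ref{cor:cliques} then gives $s^b_{MB}(K_t\cdot K_2)=(b+1)(t-2)+1$, although $\delta(K_t\cdot K_2)=1$. So Theorem~\ref{thm:main} does not extend to all connected graphs.

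For $t\geq2b+2$, which is enough for this conclusion, the equivalence can also be seen as follows. Let Maker play for $K_t$, always choosing a move that forces a win as quickly as possible. Let $e$ and $f$ be her last two moves, where $f$ completes the clique $A$. Then $e$ lies in $A$, as otherwise she could have claimed $f$ earlier. Right after the move $e$, some other copy of $K_t$ through $e$ contains no edge of Breaker. Otherwise the reply $f$ would make $e$ useless, and $e$ would not have been a quickest move. This second clique has at least $t-1>2b$ edges with exactly one end in $A$. Breaker's replies to $e$ and $f$ cannot take all of them, so Maker gets one.

\begin{problem}
Does the formula in Theorem~\ref{thm:main} hold for every $2$-connected graph $H$?
\end{problem}

\textbf{General upper bounds.} Our gadgets rely on the fact that gluing along an edge creates no new copy of $H$. For this reason we could not remove the logarithm from Theorem~\ref{thm:ABC} for all graphs. By Corollary~\ref{cor:cliques}, the following bound would be best possible.

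\begin{problem}
Is $s^b_{MB}(H)\leq(b+1)(\Delta(H)-1)+1$ for every connected graph $H$ with at least one edge and every $b\geq2$?
\end{problem}

\end{document}
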